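\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\II{\mathrm{II}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Minimal surface entropy and average area ratio via a calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lowe and Neves proved that, on a closed hyperbolic $3$-manifold, the hyperbolic metric is the only maximizer of the equidistributed minimal surface entropy among metrics with scalar curvature at least $-6$. They also proved a sharp inequality between this entropy and Gromov's average area ratio. We give short proofs of both theorems, including the cases of equality.

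An explicit calibration replaces the analysis of minimal laminations and the spectral asymptotics of the Ricci flow.
\end{abstract}

\maketitle

\section{Introduction}

By the second variation formula, a two-sided stable minimal surface of genus $l$ in a $3$-manifold with scalar curvature at least $-6$ has area at least $4\pi(l-1)/3$. A totally geodesic surface in a hyperbolic manifold has three times this area. Lowe and Neves \cite{LN} used Ricci flow to recover the missing factor for the homotopy classes that are nearly Fuchsian and equidistributed, and so settled a conjecture of Gromov for local diffeomorphisms.

The purpose of this paper is to give a simpler proof of their results. We also use Ricci flow. The difference is that, near the hyperbolic metric, we bound areas from below by writing down a closed $2$-form, and so we never have to estimate the minimal surfaces of the perturbed metric.

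Throughout, $(M,g_0)$ is a closed oriented hyperbolic $3$-manifold, $g$ is a smooth metric on $M$, and $R(g)$ is its scalar curvature. Section \ref{prelim} completes the definitions below.

\subsection{Minimal Surface Entropy}
For a homotopy class $\Pi$ of essential surfaces, $\area_g(\Pi)$ is the infimum of the $g$-areas of its members. We write $\Pi\in S_\varepsilon(M)$ if the limit set of $\Pi$ is a $(1+\varepsilon)$-quasicircle. When $\varepsilon$ is small, the $g_0$-minimal surface in $\Pi$ defines a probability measure $\mu_\Pi$ on the frame bundle $F(M)$. Let $\bar\mu$ be the Liouville probability measure on $F(M)$. Fix a distance inducing the weak topology on probability measures, and let $S_{\varepsilon,\bar\mu}(M)$ consist of those $\Pi\in S_\varepsilon(M)$ with ${\rm dist}(\mu_\Pi,\bar\mu)<\varepsilon$.

Refining a definition of Calegari, Marques, and Neves \cite{CMN}, Marques and Neves \cite{MN} introduced the entropy
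$$E_{\bar\mu}(g)=\lim_{\varepsilon\to0}\limsup_{L\to\infty}
\frac{\ln\#\{\Pi\in S_{\varepsilon,\bar\mu}(M):\area_g(\Pi)\leq 4\pi(L-1)\}}{L\ln L}.$$

\subsection{Average Area Ratio}
Let $(N,h_0)$ be a closed hyperbolic $3$-manifold and $T:M\to N$ a local diffeomorphism. Given a $2$-plane $P\subset T_yN$, add up, over all $x\in T^{-1}(y)$, the factor by which $(dT_x)^{-1}$ multiplies areas on $P$, measured with $h_0$ and $g$. Gromov's \emph{average area ratio} $\Area_T(g/h_0)$ is the mean value of this sum over the Grassmann bundle of $(N,h_0)$. In \cite[2.4.C]{Gromov} he showed that it is at least $(\deg T)/3$ when $R(g)\geq-6$, and conjectured that it is at least $\deg T$.

\subsection{Main Theorems}
The three statements below are Theorem 1.1, Theorem 1.2, and Corollary 1.3 of \cite{LN}.

\begin{thm}\label{thm1}
If $R(g)\geq-6$, then $E_{\bar\mu}(g)\leq2$, with equality if and only if $g$ is isometric to $g_0$.
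\end{thm}

Lowe \cite{Lowe} had proved the corresponding bound when $(M,g_0)$ has no infinitesimal conformally flat deformations. In that case his argument needs no equidistribution, but an example in \cite{LN} shows that equidistribution cannot be dropped in general. Jiang and Vargas Pallete \cite{JV} have extended results of \cite{Lowe,LN} to cusped manifolds.

\begin{thm}\label{thm2}
Every metric $g$ satisfies $\Area_{\rm Id}(g/g_0)\,E_{\bar\mu}(g)\geq2$, with equality if and only if $g=cg_0$ for a constant $c>0$.
\end{thm}

\begin{cor}
If $T:M\to N$ is a local diffeomorphism of degree $d$ and $R(g)\geq-6$, then $\Area_T(g/h_0)\geq d$, with equality if and only if $g=T^*h_0$.
\end{cor}

\begin{proof}
Take $g_0=T^*h_0$, so that $\Area_T(g/h_0)=d\Area_{\rm Id}(g/g_0)$. The two theorems give $\Area_{\rm Id}(g/g_0)\geq2/E_{\bar\mu}(g)\geq1$. Equality forces $g=cg_0$, and $\Area_{\rm Id}(cg_0/g_0)=c$.
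\end{proof}

\subsection{Sketch of proofs}
A counting argument gives $E_{\bar\mu}(g)=2/A(g)$, where $A(g)$ is the least asymptotic value of $\area_g(\Pi)/4\pi(l-1)$ along equidistributed classes. Let $g(t)$ be the normalized Ricci flow with surgery starting at $g$, where $R(g)\geq-6$. Theorem \ref{thm1} rests on three facts.
\begin{enumerate}
\item Both $e^t(A(g(t))-1)$ and the volume of $g(t)$ are nonincreasing.
\item Up to a fixed diffeomorphism, $|g(t)-g_0|_{C^1}=O(e^{-2t/3})$.
\item A metric $g'$ near $g_0$ whose volume is at least that of $g_0$ satisfies $A(g')\geq1-C|g'-g_0|_{C^1}^2$.
\end{enumerate}
Together they give $A(g)-1\geq -Ce^{t}e^{-4t/3}$, and we let $t\to\infty$.

The area monotonicity in (1) is from \cite{Lowe,LN}, in the tradition of \cite{BBEN}, and the volume monotonicity is the one behind Perelman's volume comparison (see \cite{Anderson}). Fact (2) goes back to Ye \cite{Ye} and Knopf--Young \cite{KY}.

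The new step is (3). In Uhlenbeck's normal coordinates \cite{Uhlenbeck}, the pullback of the area form of an almost-Fuchsian minimal surface is a calibration. We multiply it by a weight that adapts it to $g'$. This takes the place of the following parts of \cite{LN}: the laminar measures, the uniqueness and Schauder estimates for minimal discs of nearby metrics, the expansion of the Ricci tensor along these discs, and the convergence of $e^t(g(t)-g_0)$ to an eigentensor in DeTurck gauge. We also use the form of surgery from \cite{B3MP,BBM}, which can only shrink the metric, so there is no need to keep minimal surfaces out of necks.

The inequality in Theorem \ref{thm2} follows as in \cite{LN}. For the case of equality we keep their plan, which is to show that totally geodesic planes are $g$-minimal and then to produce a Killing tensor. One explicit variation replaces mean curvature flow and the localization theorem of \cite{CMN}. One contraction of indices replaces the theorem of Hangan \cite{Hangan} and its transfer to hyperbolic space, which \cite{LN} adapted from \cite{AMN}.

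No result of \cite{LN} is used. The appendix proves the three known auxiliary statements that we need: fact (2), the existence of equidistributed classes, and the counting formula.

\section{Preliminaries}\label{prelim}

Unless we say otherwise, norms, traces, derivatives, and the elements $dA$, $dV$ refer to $g_0$. The image of $\bar\mu$ on the unit tangent bundle $T^1M$ is also denoted $\bar\mu$. By Moore's theorem \cite{Moore}, $\bar\mu$ is ergodic for the frame flow on $F(M)$, and hence for the geodesic flow on $T^1M$.

An essential surface is a $\pi_1$-injective immersion of a closed connected orientable surface of genus $l\geq2$. Its homotopy class $\Pi$ is identified with a conjugacy class of subgroups of $\pi_1(M)$. We put
$$|\Pi|=4\pi(l-1),\qquad a_g(\Pi)=\area_g(\Pi)/|\Pi|.$$
For every $g$, the infimum $\area_g(\Pi)$ is attained by a minimal immersion \cite{SY}.

By Seppi \cite{Seppi} and Uhlenbeck \cite[Theorem 3.3]{Uhlenbeck}, the following holds for all small $\varepsilon$, which are the only ones we consider. Each $\Pi\in S_\varepsilon(M)$ contains a unique $g_0$-minimal surface $\Sigma$. Its principal curvatures $\pm\kappa$ satisfy $|\kappa|\leq C\varepsilon\leq1/2$. If $n$ is its unit normal, then
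$$\Sigma\times\R\to M,\qquad (x,r)\mapsto\exp_x(rn(x))$$
is the covering associated with $\Pi$, and in these coordinates
\begin{equation}\label{J}
dV=J\,dr\wedge dA,\qquad J=\cosh^2r-\kappa^2\sinh^2r\geq1+r^2/2.
\end{equation}
Gauss--Bonnet gives $|\Pi|=\int_\Sigma(1+\kappa^2)\,dA$.

The frames $(e_1,e_2,n)$ along $\Sigma$ form a copy of $T^1\Sigma$, and $\mu_\Pi$ is the image in $F(M)$ of its Liouville probability measure. Either orientation of $\Sigma$ is allowed.\footnote{Reversing the orientation moves $\mu_\Pi$ by a right translation, which fixes $\bar\mu$. In \cite{Labourie,LN}, $\Sigma$ is weighted by the area of its conformal hyperbolic metric. By the maximum principle, the ratio of that area element to $dA$ lies in $[1,1+\sup\kappa^2]$. Thus the sets $S_{\varepsilon,\bar\mu}(M)$ defined with any of these conventions are mutually cofinal as $\varepsilon\to0$, and $E_{\bar\mu}$ is the same for all of them.}
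We call a sequence $\Pi_m$ \emph{equidistributed} if $\Pi_m\in S_{\varepsilon_m}(M)$ with $\varepsilon_m\to0$ and $\mu_{\Pi_m}\to\bar\mu$. Its minimal surfaces $\Sigma_m$ then satisfy
\begin{equation}\label{equi}
\frac1{|\Pi_m|}\int_{\Sigma_m}f(n)\,dA\to\bar\mu(f)\qquad\text{for all }f\in C^0(T^1M).
\end{equation}
Such sequences exist (Proposition \ref{exist}). Set
$$A_\varepsilon(g)=\inf\{a_g(\Pi):\Pi\in S_{\varepsilon,\bar\mu}(M)\},\qquad A(g)=\lim_{\varepsilon\to0}A_\varepsilon(g).$$
Equivalently, $A(g)$ is the least value of $\liminf a_g(\Pi_m)$ over equidistributed sequences.

We have $A(g_0)=1$ and $A(cg)=cA(g)$, and comparison with multiples of $g_0$ gives $0<A_\varepsilon(g)\leq A(g)<\infty$. Pulling $g$ back by a diffeomorphism homotopic to the identity does not change $A(g)$. By Mostow rigidity, every hyperbolic metric on $M$ is such a pullback of $g_0$, and so has $A=1$. Finally, by Proposition \ref{count},
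\begin{equation}\label{EA}
E_{\bar\mu}(g)=2/A(g).
\end{equation}

\section{Proof of Theorem \ref{thm1}: Part I}

This section proves the calibration estimate. It involves no curvature hypothesis.

\begin{prop}\label{calib}
There are constants $\eta_0,C>0$ such that, if $\eta:=|g-g_0|_{C^1}\leq\eta_0$ and $\vol_g(M)\geq\vol_{g_0}(M)$, then
$$A(g)\geq1-C\eta^2.$$
\end{prop}

\begin{proof}
Write $g=g_0+h$ and $dV_g=\rho\,dV$, and define
$$\psi:T^1M\to\R,\qquad\psi(x,v)=\rho(x)/|v|_g.$$
If $\eta_0$ is small, then $\psi\geq1/2$, and the derivative of $\psi$ along the geodesic flow of $g_0$ is at most $C_0\eta$ in absolute value, for a universal constant $C_0$.

Let $\Pi\in S_\varepsilon(M)$, and lift $g$ to the cover $\Sigma\times\R$. For each $x\in\Sigma$, the curve $r\mapsto\partial_r(x,r)$ is the orbit of $n(x)$ under the geodesic flow. Hence \eqref{J} gives
\begin{equation}\label{square}
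J\,\psi(\partial_r)\geq\psi(\partial_r)+\frac{r^2}4\geq\psi(n)-C_0\eta|r|+\frac{r^2}4\geq\psi(n)-C_0^2\eta^2.
\end{equation}
The right side is a function $w$ on $\Sigma$, positive if $\eta_0$ is small. With $p:\Sigma\times\R\to\Sigma$ the projection, consider the closed $2$-form
$$\omega=p^*(w\,dA)=\frac{w}{\rho J}\,\iota_{\partial_r}dV_g.$$
By \eqref{square},
$$|\omega|_g=\frac{w\,|\partial_r|_g}{\rho J}=\frac{w}{J\,\psi(\partial_r)}\leq1.$$
Any surface $S\in\Pi$ lifts to $\Sigma\times\R$, and $p$ maps the lift to $\Sigma$ with degree $\pm1$. Therefore
$$\area_g(S)\geq\Big|\int_S\omega\Big|=\int_\Sigma\big(\psi(n)-C_0^2\eta^2\big)\,dA.$$
Applying this along equidistributed sequences, we obtain from \eqref{equi}
$$A(g)\geq\bar\mu(\psi)-C_0^2\eta^2.$$

It remains to average $\psi$. We have
$$\rho=1+\tfrac12\tr h+O(\eta^2),\qquad\psi=\rho-\tfrac12h(v,v)+O(\eta^2).$$
The mean of $h(v,v)$ over a unit sphere is $\frac13\tr h=\frac23(\rho-1)+O(\eta^2)$. So the mean of $\psi$ over that sphere is $1+\frac23(\rho-1)+O(\eta^2)$, and
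$$\bar\mu(\psi)=1+\frac23\Big(\frac{\vol_g(M)}{\vol_{g_0}(M)}-1\Big)+O(\eta^2)\geq1-C\eta^2.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm1}: Part II}

Put $Z=\Ric(g)+2g$, which vanishes exactly when $g$ is hyperbolic. The normalized Ricci flow is
\begin{equation}\label{RF}
\partial_tg=-2Z.
\end{equation}
We use Perelman's theorem \cite{Perelman} in the form given by Bessi\`eres, Besson, and Maillot \cite[Theorem 1.2 and Definition 2.2]{BBM}. Their flow $\hat g(s)$ is unnormalized, and we have set $g(t)=e^{-4t}\hat g((e^{4t}-1)/4)$.

\begin{thm}\label{perelman}
For every metric $g$ on $M$ there are metrics $g(t)$, $t\geq0$, on $M$, with $g(0)=g$, such that:
\begin{itemize}
\item[(a)] $g(t)$ is a piecewise smooth solution of \eqref{RF} with finitely many surgery times $t_j>0$. At each of them it restarts from a smooth metric $g_+(t_j)$ with
$$g_+(t_j)\leq g(t_j),\qquad\min R(g_+(t_j))\geq\min R(g(t_j)).$$
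\item[(b)] There are diffeomorphisms $\Psi_t$ such that $\Psi_t^*g(t)$ converges smoothly to a hyperbolic metric as $t\to\infty$.
\end{itemize}
\end{thm}

By Proposition \ref{decay}, (b) improves to
\begin{equation}\label{rate}
|\Phi^*g(t)-g_0|_{C^1}\leq Ce^{-2t/3}\qquad\text{for large }t,
\end{equation}
where $\Phi$ is a fixed diffeomorphism homotopic to the identity.

\begin{lemm}\label{mono}
If $R(g)\geq-6$, then $R(g(t))\geq-6$ for all $t$, and the functions $\vol_{g(t)}(M)$ and $e^t(A(g(t))-1)$ are nonincreasing.
\end{lemm}

\begin{proof}
In this proof all quantities refer to $g(t)$. Between surgeries, the function $u=R+6=\tr Z$ satisfies
\begin{equation}\label{u}
\partial_tu=\Delta u-4u+2|Z|^2.
\end{equation}
The maximum principle and (a) give $u\geq0$. Since $\partial_t\,dV=-u\,dV$ and surgery shrinks the metric, the volume is nonincreasing.

Fix a class $\Pi$. Between surgeries, $t\mapsto\area_{g(t)}(\Pi)$ is locally Lipschitz. At a time of differentiability, its derivative equals that of the area of a fixed surface $S\in\Pi$ which is minimizing at that time. Let $K$ and $\II$ be the Gauss curvature and second fundamental form of $S$. The Gauss equation and Gauss--Bonnet give
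\begin{align*}
\frac d{dt}\area_{g(t)}(\Pi)=-\int_S\tr_SZ\,dA
&=-\int_S\Big(K+1+\frac{u+|\II|^2}2\Big)dA\\
&\leq|\Pi|-\area_{g(t)}(\Pi).
\end{align*}
At a surgery time, $\area_{g(t)}(\Pi)$ cannot increase, because $g_+\leq g$. So $e^t(a_{g(t)}(\Pi)-1)$ is nonincreasing. Take the infimum over $\Pi\in S_{\varepsilon,\bar\mu}(M)$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of inequality}
Suppose $R(g)\geq-6$. The volume of $g(t)$ decreases to that of $g_0$, so Proposition \ref{calib} applies to $\Phi^*g(t)$ for large $t$. With Lemma \ref{mono} and \eqref{rate}, it gives
$$A(g)-1\geq e^t\big(A(g(t))-1\big)\geq-Ce^{t}e^{-4t/3}.$$
Letting $t\to\infty$, we get $A(g)\geq1$. By \eqref{EA}, $E_{\bar\mu}(g)\leq2$.

\subsection{Proof of rigidity}
If $g$ is hyperbolic, then $A(g)=1$ and $E_{\bar\mu}(g)=2$.

Suppose that $R(g)\geq-6$ and $g$ is not hyperbolic. Fix $\tau>0$ before the first surgery time. If $u$ vanished somewhere at time $\tau$, the strong maximum principle would give $u\equiv0$ on $M\times[0,\tau]$, and \eqref{u} would give $Z\equiv0$. So $R(g(\tau))>-6$ everywhere, and $R(\lambda g(\tau))\geq-6$ for some $\lambda\in(0,1)$. The inequality just proved gives $\lambda A(g(\tau))\geq1$. By Lemma \ref{mono},
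$$A(g)-1\geq e^\tau\big(A(g(\tau))-1\big)>0,$$
and so $E_{\bar\mu}(g)<2$. \qed

\section{Proof of Theorem \ref{thm2}}

Fix an equidistributed sequence $\Pi_m\in S_{\varepsilon_m}(M)$, with $g_0$-minimal surfaces $\Sigma_m$. For $v\in T^1M$, let $W(v)$ be the ratio of $g$-area to $g_0$-area on the plane $v^\perp$. By definition, $\Area_{\rm Id}(g/g_0)=\bar\mu(W)$.

\subsection{Proof of inequality}
We have $\area_g(\Pi_m)\leq\area_g(\Sigma_m)=\int_{\Sigma_m}W(n)\,dA$. So \eqref{equi} gives
\begin{equation}\label{AW}
A(g)\leq\Area_{\rm Id}(g/g_0).
\end{equation}
By \eqref{EA}, this is the desired inequality. If $g=cg_0$, both sides of \eqref{AW} equal $c$.

\subsection{Proof of rigidity}
Write $dV_g=\rho\,dV$ again. Regard $q=\rho^{-2}g$ as a field of $g_0$-symmetric endomorphisms, and put $Q=q^{-1}$. Define a smooth function on $T^1M$ by
$$\mathcal H(v)=\frac{\langle\dive Q,v\rangle}{\langle Qv,v\rangle^{1/2}}-\frac{\langle(\nabla_{Qv}Q)v,v\rangle}{2\langle Qv,v\rangle^{3/2}}.$$
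As the next proof shows, $\mathcal H(v)$ is $\rho$ times the $g$-mean curvature of the $g_0$-totally geodesic plane normal to $v$. The two lemmas below finish the proof of Theorem \ref{thm2}.

\begin{lemm}
If equality holds in \eqref{AW}, then $\mathcal H\equiv0$.
\end{lemm}

\begin{proof}
Near a small piece of $\Sigma_m$, extend $n$ as the gradient of the signed distance. Then $|\nabla n|=O(\varepsilon_m)$ on $\Sigma_m$. The $g$-unit normal $\nu$ of the equidistant surfaces satisfies $\rho\nu=Qn/\langle Qn,n\rangle^{1/2}$. So the $g$-mean curvature $H_g=\dive_g\nu$ of $\Sigma_m$ satisfies
$$\rho H_g=\dive(\rho\nu)=\mathcal H(n)+O(\varepsilon_m).$$

Deform $\Sigma_m$ by $x\mapsto\exp_x(-s\mathcal H(n)n)$, and call the result $\Sigma_m^s$. Since $g(n,\nu)\,dA_g=\rho\,dA$, the first variation formula gives
$$\frac d{ds}\Big|_{s=0}\area_g(\Sigma_m^s)=-\int_{\Sigma_m}\mathcal H(n)\,\rho H_g\,dA
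=-\int_{\Sigma_m}\big(\mathcal H(n)^2+O(\varepsilon_m)\big)\,dA.$$
The deformation is the composition of $n:\Sigma_m\to T^1M$ with a fixed smooth family of maps $T^1M\to M$, and $|dn|$ is bounded independently of $m$. So there is $s_0>0$, independent of $m$, such that for $0\leq s\leq s_0$ the deformation is an immersion whose Jacobian has uniformly bounded second derivative in $s$. Taylor's formula gives
$$\area_g(\Pi_m)\leq\area_g(\Sigma^s_m)\leq\int_{\Sigma_m}\big(W(n)-s\mathcal H(n)^2+Cs\varepsilon_m+Cs^2\big)\,dA.$$
Divide by $|\Pi_m|$ and let $m\to\infty$ to get
$$A(g)\leq\Area_{\rm Id}(g/g_0)-s\,\bar\mu(\mathcal H^2)+Cs^2.$$
For small $s>0$ this makes \eqref{AW} strict, unless $\mathcal H\equiv0$.
\end{proof}

\begin{lemm}
If $\mathcal H\equiv0$, then $g=cg_0$ for a constant $c>0$.
\end{lemm}

\begin{proof}
Put $w=Qv$ and use $\nabla Q=-Q(\nabla q)Q$. The equation $\mathcal H=0$ becomes
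\begin{equation}\label{cubic}
(\nabla_wq)(w,w)=2\beta(w)\,q(w,w),\qquad\text{where }\beta_k=Q^{ij}\nabla_iq_{jk}.
\end{equation}
By homogeneity, it holds for all tangent vectors $w$. Its polarization is
$$\nabla_kq_{ij}+\nabla_iq_{jk}+\nabla_jq_{ki}=2(\beta_kq_{ij}+\beta_iq_{jk}+\beta_jq_{ki}).$$
Contracting with $Q^{ij}$ gives $d\ln\det q+2\beta=10\beta$. Since $\det q=\rho^{-4}$, we find $2\beta=-d\ln\rho$.

Now \eqref{cubic} says that $(\nabla_w(\rho q))(w,w)=0$. That is, the function $v\mapsto\rho\,q(v,v)=\rho^{-1}g(v,v)$ on $T^1M$ is invariant under the geodesic flow. By ergodicity it is a constant $b>0$, so $g=b\rho\,g_0$. Taking determinants gives $\rho^2=b^3\rho^3$, and so $\rho$ is constant.
\end{proof}

\appendix

\section{Auxiliary Results}

\subsection{Decay of the Ricci flow}
The argument is the energy method of Ye \cite{Ye}, with Koiso's inequality \cite{Koiso} used as in \cite{KY}. Applying it to $Z$ avoids a choice of gauge.

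\begin{prop}\label{decay}
The flow in Theorem \ref{perelman} satisfies \eqref{rate}.
\end{prop}

\begin{proof}
Take $t$ beyond the last surgery time, and let all quantities refer to $g(t)$. By (b), $\sup|Z|\to0$, each $|\nabla^kZ|$ is bounded, and the constants in the Sobolev and interpolation inequalities are uniform in $t$.

In dimension three, the curvature tensor differs from that of constant curvature $-1$ by $O(|Z|)$. With $\Delta_L$ the Lichnerowicz Laplacian, we have $\partial_t\Ric=\Delta_L\Ric$ and $\Delta_Lg=0$. Hence
$$\partial_tZ=\Delta_LZ-4Z=\Delta Z+2Z-2(\tr Z)g+O(|Z|^2).$$
Integrating by parts and commuting derivatives,
$$\int|\nabla Z|^2\geq\int\nabla_iZ_{jk}\nabla_jZ_{ik}=\int\big(|\dive Z|^2+3|Z|^2-(\tr Z)^2+O(|Z|^3)\big).$$
Therefore, for large $t$,
\begin{align*}
\frac d{dt}\int|Z|^2&=2\int\big(-|\nabla Z|^2+2|Z|^2-2(\tr Z)^2+O(|Z|^3)\big)\\
&\leq-2\int|Z|^2+C\int|Z|^3\leq-\frac32\int|Z|^2.
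\end{align*}
So $\|Z\|_{L^2}\leq Ce^{-3t/4}$, and for every $k$
$$|Z|_{C^k}\leq C\|Z\|_{W^{k+2,2}}\leq C\|Z\|_{L^2}^{8/9}\|Z\|_{W^{9(k+2),2}}^{1/9}\leq C_ke^{-2t/3}.$$

Integrating \eqref{RF} in time, as in \cite[Sections 14 and 17]{Hamilton}, shows that $g(t)$ converges smoothly to a metric $g_\infty$ with $Z=0$. The time derivatives of $g(t)$ and of its Christoffel symbols are bounded by $C|Z|_{C^1}$, so $|g(t)-g_\infty|_{C^1}\leq Ce^{-2t/3}$. Mostow rigidity provides $\Phi$, homotopic to the identity, with $\Phi^*g_\infty=g_0$.
\end{proof}

\subsection{Equidistributed classes}
As in \cite{LN}, we start from a theorem of Labourie \cite[Theorem 5.7]{Labourie}, based on the Kahn--Markovic construction: \emph{there are finite convex combinations $\sum_ic_m^i\mu_{\Pi_m^i}$, with $\Pi_m^i\in S_{1/m}(M)$, that converge to $\bar\mu$ as $m\to\infty$.} A single class is extracted from each combination in \cite[Proposition 6.1]{LN} by Ratner's classification (see also \cite{AlAssal}). For this step the standard extreme point argument is enough.

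\begin{prop}\label{exist}
Equidistributed sequences exist.
\end{prop}

\begin{proof}
Let $X$ generate the frame flow, and let $\Pi\in S_\varepsilon(M)$. The geodesic flow of $\Sigma$ preserves the Liouville measure of $T^1\Sigma$, and the image of its generator in $F(M)$ is within $C\sup|\kappa|$ of $X$. So $|\mu_\Pi(Xf)|\leq C\varepsilon|f|_{C^1}$ for all smooth $f$. It follows that any limit of measures $\mu_\Pi$ with $\varepsilon\to0$ is invariant under the frame flow.

Let $\mathcal P$ be the compact space of probability measures on $F(M)$. Let $P_m$ be the probability measure on $\mathcal P$ that gives mass $c_m^i$ to the point $\mu_{\Pi_m^i}$, and let $P$ be a subsequential limit of $P_m$. Every point in the support of $P$ is a limit of measures $\mu_{\Pi_m^i}$ with $m\to\infty$, and so is invariant. The barycenter of $P$ is $\bar\mu$. Being ergodic, $\bar\mu$ is an extreme point of the set of invariant probability measures, so $P$ is the point mass at $\bar\mu$. In particular, $\bar\mu$ is a limit of measures $\mu_{\Pi_m^i}$ with $m\to\infty$.
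\end{proof}

\subsection{Counting}
The next formula and its proof are from \cite[Section 2]{MN}, following \cite{CMN}. Two facts are needed. By Kahn and Markovic \cite{KM}, for large $l$ there are at most $(cl)^{2l}$ classes of genus at most $l$, where $c=c(M)$. By M\"uller and Puchta \cite{MP}, the number of subgroups of index $k$ in a surface group of genus $l$ is asymptotic to $2k(k!)^{2l-2}$ as $k\to\infty$.

\begin{prop}\label{count}
For every metric $g$ we have $E_{\bar\mu}(g)=2/A(g)$.
\end{prop}

\begin{proof}
We show that the $\limsup$ in the definition of $E_{\bar\mu}(g)$ equals $2/A_\varepsilon(g)$. A class in $S_{\varepsilon,\bar\mu}(M)$ with $g$-area at most $4\pi(L-1)$ has genus at most $1+L/A_\varepsilon(g)$. So the Kahn--Markovic bound shows that the $\limsup$ is at most $2/A_\varepsilon(g)$.

Conversely, let $\Pi\in S_{\varepsilon,\bar\mu}(M)$ have genus $l$ and be represented by $G<\pi_1(M)$. A subgroup of index $k$ in $G$ has the same limit set and the same measure as $G$. It therefore defines a class in $S_{\varepsilon,\bar\mu}(M)$, whose $g$-area is at most $4\pi(L_k-1)$, where $L_k=1+k(l-1)a_g(\Pi)$.

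Let $G'$ be the stabilizer in $\pi_1(M)$ of the limit set. The index $j=[G':G]$ is finite, because $G$ acts cocompactly on the convex hull of the limit set. If two subgroups of index $k$ in $G$ are conjugate in $\pi_1(M)$, they are conjugate in $G'$, so each class arises from at most $jk$ of them. For large $k$ we thus obtain at least $(k!)^{2l-2}/j$ distinct classes, and
$$\lim_{k\to\infty}\frac{\ln\big((k!)^{2l-2}/j\big)}{L_k\ln L_k}=\frac2{a_g(\Pi)}.$$
Taking the supremum over $\Pi$ completes the proof.
\end{proof}

\end{document}
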